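\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,mathrsfs,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\hA}{{\widehat A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\fm}{\mathscr S}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
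\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\title[Theta-regularity of curves]{Theta-regularity of curves in abelian varieties and a question of Pareschi and Popa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subvariety of a principally polarized abelian variety $(A,\Theta)$ whose class is $m$ times the
minimal class. Pareschi and Popa asked whether $X$ is $(m+2)$-$\Theta$-regular. We show that the answer is
negative: the regularity of smooth curves with $m=3$ is unbounded. On the other hand, we prove that if $A$ is
simple and $X$ is an integral curve, then $X$ is $(16m+6)$-$\Theta$-regular, whatever the dimension of $A$.
For subvarieties of arbitrary dimension there is no polynomial bound in $m$, even when $A$ is simple.
\end{abstract}

\maketitle

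\pagestyle{plain}

\section*{Introduction}

Theta-regularity is the counterpart, on a polarized abelian variety $(A,\Theta)$, of Castelnuovo--Mumford
regularity on projective space. It was introduced by Pareschi and Popa \cite{PPreg1}. In its strong form, a
subvariety $X\subset A$ is $k$-$\Theta$-regular if
\[
H^i(A,\cI_X((k-1)\Theta)\otimes\alpha)=0\qquad\text{for all } i>0 \text{ and all }\alpha\in\Pic^0A,
\]
and we write $\reg(X)$ for the least such $k$. As in projective space, this number bounds the degrees of the
equations of $X$. On a principally polarized abelian variety (ppav for short) the role of the varieties of
minimal degree is played by the subvarieties of minimal class $[\Theta]^c/c!$, where $c$ is the codimension.
For instance, an Abel--Jacobi curve is $3$-$\Theta$-regular \cite[Thm. 4.1]{PPreg1}.

In projective space, the regularity of an integral curve is bounded by its degree, by the theorem of Gruson,
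Lazarsfeld and Peskine \cite{GLP}. Pareschi and Popa asked for a bound of this kind on a ppav (see
\cite[\S 8]{PPmin}): \emph{if the class of $X$ is $m$ times the minimal class, is $\reg(X)\le m+2$?}
Equality holds for divisors, and Casalaina-Martin, Lahoz and Viviani \cite{CLV} proved the inequality for
Abel--Prym curves, where $m=2$. For arbitrary integral curves, Lombardi and Niu \cite{LN} adapted the method
of \cite{GLP} and bounded the $\Theta$-regularity in terms of $g=\dim A$ and the degree $d=\Theta\cdot X$.
However, a curve of $m$ times the minimal class has degree $d=mg$, so their bound grows with $g$ when $m$ is
fixed. The question predicts that this dependence on $g$ can be removed altogether.

We show that this depends on the abelian subvarieties of $A$. Let $e(A)$ be the least dimension of a non-zero
abelian subvariety of $A$, so that $e(A)=g$ exactly when $A$ is simple. Our main results are the following.

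\begin{thmABC}\label{ThmA}
Let $\Theta$ be an ample divisor on a complex abelian variety $A$ of dimension $g\ge2$, and put $e=e(A)$. Every
integral curve $X\subset A$ of degree $d=\Theta\cdot X$ satisfies
\[
\reg(X)\le 4\left\lceil\frac{8d}{2e+1}\right\rceil+6.
\]
In particular, if $(A,\Theta)$ is a simple ppav and the class of $X$ is $m$ times the minimal class, then
$\reg(X)\le 16m+6$.
\end{thmABC}

\begin{thmABC}\label{ThmB}
\hfill
\begin{itemize}
\item[a)] For every $g\ge 8$ there are a ppav of dimension $g$ and a smooth irreducible curve $X$ in it, of $3$
times the minimal class, with $\reg(X)\ge g$.
\item[b)] For every $e\ge1$ and $g\ge 2e+3$ there are an indecomposable ppav $(A,\Theta)$ of dimension $g$ with
$e(A)=e$ and a smooth irreducible curve $X\subset A$, of $16$ times the minimal class, with $\reg(X)>g/e$.
\end{itemize}
\end{thmABC}

So the question of Pareschi and Popa has a negative answer, already for smooth curves in indecomposable ppav's,
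and no function of $m$ can replace $m+2$. For curves in simple abelian varieties, with arbitrary singularities,
their prediction is correct up to an absolute constant. Theorem \ref{ThmA} gives $\reg(X)<16d/e+10$, while the
curves in b) have $\reg(X)>d/(16e)$, so the order of magnitude $d/e$ cannot be improved in general.

In higher dimension, simplicity is not enough. This is a consequence of the counterexamples of McCullough and
Peeva \cite{MP} to the Eisenbud--Goto conjecture.

\begin{thmABC}\label{ThmC}
Let $N\ge1$. Every ppav whose dimension is large enough in terms of $N$ contains an integral subvariety $X$,
of $m$ times the minimal class for some $m$, with $\reg(X)>(m+2)^N$.
\end{thmABC}

We do not know whether $16m+6$ can be lowered to $m+2$ for curves in simple ppav's. The case of smooth
subvarieties of higher dimension in simple ppav's also remains open.

The proof of Theorem \ref{ThmA} runs as follows. As in \cite{GLP} and \cite{LN}, we recover $\cI_X$ from the
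maximal minors of a presentation of a line bundle $M$ on $X$. If $\cK$ is the kernel of a surjection
$\cO_A^{\oplus r}\to M$ and $\cK(4\Theta)$ satisfies generic vanishing, then the Fourier--Mukai transform gives
$\reg(X)\le 4r+2$. The main point is that about $4d/e$ sections of $M$ are enough, although $h^0(M)=4d$. We choose
them one at a time. At each step, either a new section lowers the obstruction to generic vanishing by at least
$2e+1$, or the obstruction is carried by a finite subscheme that imposes at most $2e$ conditions on $|4\Theta|$.
Such a subscheme has length at most $2e$, and then the process ends at once. We prove this last fact by a dimension
count in the group of line bundles trivialized along the subscheme. It is the only place where $e(A)$ intervenes.

\section{Notation and preliminaries}

We work over $\CC$. Throughout, $A$ is an abelian variety of dimension $g\ge2$, $\hA=\Pic^0A$ is its dual, $\cP$ is
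the Poincar\'e bundle on $A\times\hA$, and $\Theta$ is an ample divisor, which we may assume effective. The
associated isogeny is $\phi:A\to\hA$, $y\mapsto\cO_A(t_y^*\Theta-\Theta)$. By Poincar\'e reducibility, every non-zero
quotient of $\hA$ has dimension at least $e(A)$.

\subsection{Minimal classes and isogenies}\label{sec:isog}
Our reference for polarizations is \cite{BL}. On a ppav, the \emph{minimal class} of codimension $c$ is
$[\Theta]^c/c!$. Let $q:(J,\Theta_J)\to(A,\Theta)$ be a homomorphism between ppav's of dimension $g$ such that
$q^*[\Theta]=k[\Theta_J]$, with $k\ge1$. Then $q$ is an isogeny of degree $k^g$, its kernel lies in $J[k]$, and the
projection formula gives
\begin{equation}\label{eq:push}
q_*\frac{[\Theta_J]^{g-1}}{(g-1)!}=k\,\frac{[\Theta]^{g-1}}{(g-1)!}.
\end{equation}
Conversely, if $K\subset J[k]$ is maximal isotropic for the Weil pairing, then $J/K$ has a principal polarization
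whose pull-back is $k[\Theta_J]$. We also recall that any polarization is the pull-back of a principal one by an
isogeny.

\subsection{Fourier--Mukai transform and generic vanishing}
Let
\[
\bR\fm:\mathbf D^b(A)\to\mathbf D^b(\hA),\qquad \bR\fm(\cE)=\bR p_{2*}(p_1^*\cE\otimes\cP),
\]
and $\bR\Delta(\cE)=\bR\mathcal Hom(\cE,\cO_A)$. By Mukai \cite[Thm. 2.2 and (3.7)]{Mukai}, $\bR\fm$ is an
equivalence and
\begin{equation}\label{eq:conv}
\bR\fm(\cE_1\lotimes\cE_2)\cong \bR\Sigma_*\big(\bR\fm(\cE_1)\boxtimes\bR\fm(\cE_2)\big)[g],
\end{equation}
where $\Sigma$ denotes the sum in $\hA$.

For a coherent sheaf $\cF$ put $V^i(\cF)=\{\alpha\in\hA\mid H^i(\cF\otimes\alpha)\ne0\}$. The sheaf is \emph{IT(0)}
if $V^i(\cF)=\emptyset$ for all $i>0$, and it is \emph{GV} if $\codim V^i(\cF)\ge i$ for all $i>0$. We will use the
following criterion of Hacon and Pareschi--Popa (see \cite{Hacon} and \cite[Thm. A]{PPGV}): \emph{$\cF$ is GV if
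and only if $\bR\fm(\bR\Delta\cF)$ is a sheaf placed in degree $g$.}

The next lemma is a variant of the results on tensor products in \cite[\S3]{PPreg3}, where one of the factors is
locally free.

\begin{lem}\label{lem:tensor}
Let $\cF_1,\dots,\cF_r$ be GV sheaves. If $r\ge2$, assume that they are locally free outside a closed subset of
dimension at most $1$. Then $\cF_1\otimes\dots\otimes\cF_r\otimes\cO_A(\Theta)$ is IT(0).
\end{lem}

\begin{proof}
Put $\cE=\cF_1\lotimes\dots\lotimes\cF_r$ and write $\bR\fm(\bR\Delta\cF_j)=\cG_j[-g]$, with $\cG_j$ a sheaf. Since
$\bR\Delta$ commutes with derived tensor products, \eqref{eq:conv} gives
\[
\bR\fm(\bR\Delta\cE)\cong\bR\Sigma_*(\cG_1\boxtimes\dots\boxtimes\cG_r)[-g].
\]
This complex lies in degrees $\ge g$. For $\alpha\in\hA$, the transform of $\cN=\cO_A(\Theta)\otimes\alpha$ is a vector
bundle in degree $0$. By Serre duality and Mukai's equivalence, for $i>0$ we get
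\[
H^i(\cE\otimes\cN)^*\cong\operatorname{Ext}^{g-i}(\cN,\bR\Delta\cE)
\cong\operatorname{Ext}^{g-i}\big(\bR\fm(\cN),\bR\fm(\bR\Delta\cE)\big)=0.
\]
Now consider the triangle $\tau_{<0}\cE\to\cE\to\cF_1\otimes\dots\otimes\cF_r$. The cohomology sheaves of
$\tau_{<0}\cE$ lie in negative degrees and have support of dimension at most $1$. Hence $\tau_{<0}\cE\otimes\cN$ has no
hypercohomology in positive degrees, and the lemma follows.
\end{proof}

\subsection{Theta-regularity}
By definition, $\reg(X)$ is the least $k$ such that $\cI_X((k-1)\Theta)$ is IT(0). The case $r=1$ of Lemma
\ref{lem:tensor} shows that $\cI_X(k\Theta)$ is IT(0) for every $k\ge\reg(X)-1$.

An IT(0) sheaf $\cF$ is \emph{continuously globally generated} \cite[Prop. 2.13]{PPreg1}. In particular, the
evaluation map $\bigoplus_{\alpha\in\hA}H^0(\cF\otimes\alpha)\otimes\alpha^{-1}\to\cF$ is surjective. Thus curves that
meet $X$ many times force a large regularity, as multisecant lines do in projective space.

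\begin{lem}\label{lem:secant}
Let $Z\subset A$ be an integral curve not contained in the subvariety $X$. Then
\[
\#(X\cap Z)\le(\reg(X)-1)\,(\Theta\cdot Z).
\]
\end{lem}

\begin{proof}
Put $k=\reg(X)-1$. Since $\cI_X(k\Theta)$ is continuously globally generated, some divisor algebraically equivalent to
$k\Theta$ contains $X$ and misses a given point of $Z\setminus X$. Intersect this divisor with $Z$.
\end{proof}

\section{Conditions imposed by finite subschemes}

In this section we prove the separation statement that will be needed for Theorem \ref{ThmA}.

\begin{prop}\label{prop:finite}
Let $t\ge2$ and let $\Gamma\subset A$ be a finite subscheme of length at most $(t-1)e(A)+1$. Then
$\cI_\Gamma(t\Theta)$ is GV.
\end{prop}

For sets of points in theta-general position on a ppav, Pareschi and Popa prove this with $g$ in place of $e(A)$
\cite[Prop. 3.6]{PPcast}. Theta-general finite subschemes are studied by Gulbrandsen and Lahoz \cite{GL}. We will have
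no control on the position of our subschemes, so we need a different argument. It rests on the tangent space
computation by which one finds the dimension of a sum of subvarieties of an abelian variety (see \cite{Debarre} and,
for the history of that result, \cite{DM}). The idea that adding linear series parametrized by an abelian variety gains
the dimension of that variety goes back to Abramovich and Harris \cite{AH}.

\subsection{Products of translates}
For $y\in A$ let $\theta_y\in H^0(\cO_A(\Theta)\otimes\phi(y))$ be an equation of $t_y^*\Theta$. Given a finite subscheme
$\Gamma$ and $\alpha\in\hA$, let
\[
W_\alpha\subset H^0(\cO_\Gamma(t\Theta)\otimes\alpha)
\]
be the span of the restrictions of the products $\theta_{y_1}\cdots\theta_{y_t}$ with $\phi(y_1+\dots+y_t)=\alpha$.

\begin{defn}
We say that $\Gamma$ is \emph{deficient} if $W_\alpha$ is a proper subspace for every $\alpha$.
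\end{defn}

If some products form a basis of $H^0(\cO_\Gamma(t\Theta)\otimes\alpha)$, then they remain independent when we add the
same general point of $A$ to the index of the last factor of each. So $\Gamma$ is deficient as soon as $W_\alpha$ is a
proper subspace for a Zariski dense set of $\alpha$.

The sheaf $\cI_\Gamma(t\Theta)$ has $V^i=\emptyset$ for $i\ge2$. Hence it is GV whenever $\Gamma$ is not deficient, and
it is enough to bound from below the length of a deficient subscheme. \emph{Until the end of the proof, $\Gamma$ is
a deficient subscheme, of length $n$, which is minimal for inclusion.} A reduced point is not deficient, so $n\ge2$.

\subsection{Line bundles trivialized along $\Gamma$}
The transform $\cU=\bR\fm(\cO_\Gamma)$ is a vector bundle of rank $n$ on $\hA$, with fibre $H^0(\alpha_{|\Gamma})$ at
$\alpha$. Let $G$ be the set of pairs $(\alpha,[u])$, where $u\in H^0(\alpha_{|\Gamma})$ vanishes at no point and is taken
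up to a scalar. It is an open subset of the projective bundle of lines in $\cU$. Tensor product makes it a connected
commutative algebraic group, the rigidified Picard variety of \cite[\S8.1]{BLR}. We write its law additively. There is
an exact sequence
\[
0\to T\to G\to\hA\to0,\qquad T=H^0(\cO_\Gamma)^\times/\CC^\times,\qquad \dim T=n-1.
\]

Fix a trivialization of $\cO_\Gamma(\Theta)$, so that $W_\alpha\subset H^0(\alpha_{|\Gamma})$. Let $U\subset A$ be the
dense open set of points $y$ such that $t_y^*\Theta$ is disjoint from $\Gamma$. We have morphisms
\begin{align*}
j&:U\to G, & j(y)&=(\phi(y),[\theta_{y|\Gamma}]),\\
\mu&:U^t\to G, & \mu(y_1,\dots,y_t)&=j(y_1)+\dots+j(y_t).
\end{align*}
Let $S\subset G$ be the closure of the image of $\mu$. It is irreducible and dominates $\hA$. Over a general
$\alpha\in\hA$, the set $U^t$ is dense in the fibre of $A^t$, and $\mu(U^t)$ is dense in the fibre $S_\alpha$ of $S$.
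Therefore
\begin{equation}\label{eq:span}
\text{the linear span of $S_\alpha$ is $W_\alpha$, for general $\alpha$.}
\end{equation}
Since $\Gamma$ is deficient, this implies $S\ne G$. Let $H$ be the identity component of the stabilizer
$\{h\in G\mid h+S=S\}$.

\begin{lem}\label{lem:stab}
The group $H$ maps isomorphically onto a proper abelian subvariety of $\hA$.
\end{lem}

\begin{proof}
Let $u\in H^0(\cO_\Gamma)^\times$ represent an element of $H\cap T$. By \eqref{eq:span}, for general $\alpha$ we have
$uW_\alpha=W_\alpha$, so $u$ acts on the non-zero space $H^0(\alpha_{|\Gamma})/W_\alpha$. Its eigenvalues are among the
finitely many values of $u$ at the points of $\Gamma$. Hence there is $\lambda\in\CC$ such that
\[
W_\alpha+(u-\lambda)H^0(\alpha_{|\Gamma})\ne H^0(\alpha_{|\Gamma})
\]
for a Zariski dense set of $\alpha$. This means that the subscheme of $\Gamma$ defined by $u-\lambda$ is deficient.
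By minimality $u=\lambda$. Thus $H\cap T$ is trivial, and $H$ maps isomorphically onto an abelian subvariety of $\hA$.

Suppose that this subvariety is $\hA$. Then $G\to\hA$ has a section. It corresponds to a line subbundle
$\cN\subset\cU$ such that the adjoint map $p_2^*\cN\to\cP_{|\Gamma\times\hA}$ is surjective, hence an isomorphism. By the
universal property of $A=\Pic^0\hA$, the inclusion $\Gamma\to A$ factors through a reduced point. This contradicts
$n\ge2$.
\end{proof}

We identify $H$ with its image and put $b=\dim\hA/H$. By Lemma \ref{lem:stab} we have $b>0$, hence $b\ge e(A)$.
Let $\bar G=G/H$ and $\bar S=S/H$, and let $\bar\jmath$ and $\bar\mu$ be the maps to $\bar G$ induced by $j$ and $\mu$.
Then $\bar S$ is a proper subvariety of $\bar G$ with finite stabilizer, and
\begin{equation}\label{eq:upper}
\dim\bar S\le\dim\bar G-1=b+n-2.
\end{equation}

\begin{lem}\label{lem:sum}
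We have $\dim\bar S\ge tb$.
\end{lem}

\begin{proof}
We identify all the tangent spaces of $\bar G$ with $\Lie\bar G$ by translation. The kernel $\Lambda$ of the exponential
map $\Lie\bar G\to\bar G$ is discrete, hence countable.

Let $0\ne\lambda\in\Lambda$. If $\lambda\in T_s\bar S$ for every smooth point $s$ of $\bar S$, then the invariant vector
field $\lambda$ is tangent to $\bar S$, and the infinite group $\exp(\CC\lambda)$ stabilizes $\bar S$. This is
impossible, so the condition $\lambda\in T_s\bar S$ defines a proper closed subset of the smooth locus. We can therefore
choose a smooth point $s$ of $\bar S$, in the image of $\bar\mu$, such that
\begin{equation}\label{eq:noperiod}
T_s\bar S\cap\Lambda=0.
\end{equation}

Let $F$ be an irreducible component of $\bar\mu^{-1}(s)$, with its reduced structure, and fix $1\le i\le t$. At every
point $(y_1,\dots,y_t)\in F$, the differential of $\bar\mu$ takes values in $T_s\bar S$. Restricting it to the $i$-th
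factor, we see that the differential of $\bar\jmath$ at $y_i$ takes values in $T_s\bar S$. So the same holds, at every
point, for the differential of $f=\bar\jmath\circ p_i:F\to\bar G$.

The differences $f(z)-f(z')$ generate a closed connected subgroup $N\subset\bar G$. For $k$ large the map
\[
F^{2k}\to N,\qquad (z_1,z_1',\dots,z_k,z_k')\mapsto\sum_l\big(f(z_l)-f(z_l')\big)
\]
is dominant, so generic smoothness gives $\Lie N\subset T_s\bar S$. By \eqref{eq:noperiod}, $N$ is simply connected.
Its image in $\hA/H$ is an abelian variety, and the kernel has finitely many components, so this image has finite
fundamental group. Hence it is zero. In other words, $p_i(F)$ lies in a fibre of $A\to\hA/H$, which has dimension $g-b$.

This holds for every $i$, so $tg-\dim\bar S\le\dim F\le t(g-b)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:finite}]
By \eqref{eq:upper} and Lemma \ref{lem:sum},
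\[
n\ge(t-1)b+2\ge(t-1)e(A)+2.
\]
Every deficient subscheme contains a minimal one. So no subscheme of length at most $(t-1)e(A)+1$ is deficient.
\end{proof}

Taking $t=3$ and applying Lemma \ref{lem:tensor} with $r=1$, we obtain:

\begin{cor}\label{cor:four}
Every subscheme of $A$ of length at most $2e(A)+1$ imposes independent conditions on $H^0(\cO_A(4\Theta))$.
\end{cor}

\section{Short presentations and the proof of Theorem \ref{ThmA}}

We first show that a linear series which separates many points allows one to present a suitable line bundle with few
generators. Theorem \ref{ThmA} will follow by applying this to the series cut out by $|4\Theta|$.

\subsection{Choice of the generators}
In this subsection $X$ is any integral projective curve, $L$ is a line bundle of degree $\delta$ on $X$, and $\ell\ge2$
is an integer. We fix a subspace $V\subset H^0(L)$ such that
\begin{equation}\label{eq:sep}
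V\to H^0(L_{|\Gamma})\text{ is surjective for all $\Gamma\subset X$ of length at most $\ell$.}
\end{equation}
In particular $V$ has no base points and $\dim V\ge\ell$.

There is a line bundle on $X$ with $h^0=h^1=0$: start with one that has $h^1=0$ and subtract general smooth points
until no section is left. So we can fix a line bundle $M$ with
\begin{equation}\label{eq:M}
H^0(M\otimes L^{-1})=H^1(M\otimes L^{-1})=0.
\end{equation}
Multiplying by non-zero sections of $L$, we get $H^1(M)=H^1(M\otimes L)=0$. Hence $h^0(M\otimes L)=2\delta$. By
\eqref{eq:M}, if $\Gamma$ is the zero scheme of a non-zero section of $L$, then
\begin{equation}\label{eq:onto}
H^0(M)\to H^0(M_{|\Gamma})\quad\text{is surjective.}
\end{equation}
Every point of $X$ lies on such a $\Gamma$, because $\dim V\ge2$. So $M$ is globally generated.

\begin{lem}\label{lem:base}
Let $V'\subset V$ be a non-zero subspace, with base scheme $B\subset X$. Then the image of the multiplication map
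$H^0(M)\otimes V'\to H^0(M\otimes L)$ is $H^0(\cI_{B/X}\otimes M\otimes L)$.
\end{lem}

\begin{proof}
The image is clearly contained in this space. Let $\Gamma$ be the zero scheme of some $0\ne v\in V'$, so that
$B\subset\Gamma$. By definition of $B$, the map $M_{|\Gamma}\otimes V'\to\cI_{B/\Gamma}\otimes M\otimes L$ is surjective.
As $\Gamma$ is finite, it is surjective on global sections. By \eqref{eq:onto}, any section of
$\cI_{B/X}\otimes M\otimes L$ agrees on $\Gamma$ with an element of the image. The difference vanishes on $\Gamma$, so it
lies in $H^0(M)\cdot v$.
\end{proof}

\begin{lem}\label{lem:step}
Let $Q$ be a quotient space of $H^0(M\otimes L)$. For $a\in H^0(M)$, let $\mu_a:V\to Q$ be the map induced by
multiplication by $a$. Then at least one of the following holds:
\begin{itemize}
\item[a)] there is $a\in H^0(M)$ such that $\mu_a$ has rank at least $\ell$;
\item[b)] there are $a,a'\in H^0(M)$ such that $Q=\im\mu_a+\im\mu_{a'}$.
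\end{itemize}
\end{lem}

\begin{proof}
Choose $a$ such that the rank $\rho$ of $\mu_a$ is maximal, and assume $\rho<\ell$. Then $V'=\ker\mu_a$ is non-zero.
For every $c\in H^0(M)$ we have $\mu_c(V')\subset\im\mu_a$, since otherwise $\mu_a+\varepsilon\mu_c$ would have rank
greater than $\rho$ for small $\varepsilon\ne0$. Let $B$ be the base scheme of $V'$. By Lemma \ref{lem:base}, the image
of $H^0(\cI_{B/X}\otimes M\otimes L)$ in $Q$ is contained in $\im\mu_a$.

The restriction $V\to H^0(L_{|B})$ vanishes on $V'$, so its rank is at most $\rho<\ell$. By \eqref{eq:sep}, $B$ has no
subscheme of length $\ell$. Hence $B$ has length less than $\ell$, and the restriction is surjective, again by
\eqref{eq:sep}. Choose $a'\in H^0(M)$ vanishing at no point of $B$. Then
\[
H^0(M\otimes L)=H^0(\cI_{B/X}\otimes M\otimes L)+a'V,
\]
which gives b).
\end{proof}

\begin{prop}\label{prop:gen}
Put $r=\lceil2\delta/\ell\rceil+1$. There are $a_1,\dots,a_r\in H^0(M)$ such that
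\[
H^0(M\otimes L)=a_1V+\dots+a_rV.
\]
These sections generate $M$.
\end{prop}

\begin{proof}
Suppose that $a_1,\dots,a_k$ have been chosen, with $k\ge0$, in such a way that
$Q=H^0(M\otimes L)/(a_1V+\dots+a_kV)$ has dimension at most $2\delta-k\ell$. If $Q=0$ we stop. Otherwise
$k\ell<2\delta$, so $k\le r-2$, and we apply Lemma \ref{lem:step} to $Q$. In case a) we put $a_{k+1}=a$ and continue.
In case b) we put $a_{k+1}=a$ and $a_{k+2}=a'$, and stop. The process uses at most $r$ sections, and we take the
remaining ones to be zero. The last assertion holds because $M\otimes L$ is globally generated.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
Let $X\subset A$ be an integral curve of degree $d$. Take $L=\cO_X(4\Theta)$, and let $V\subset H^0(L)$ be the image of
$H^0(\cO_A(4\Theta))$. Then $\delta=4d$, and \eqref{eq:sep} holds with $\ell=2e+1$ by Corollary \ref{cor:four}. Choose
$M$ as in \eqref{eq:M}. Proposition \ref{prop:gen} gives an exact sequence on $A$
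\begin{equation}\label{eq:pres}
0\to\cK\to\cO_A^{\oplus r}\to M\to0,\qquad r=\left\lceil\frac{8d}{2e+1}\right\rceil+1,
\end{equation}
such that $H^0(\cO_A(4\Theta))^{\oplus r}\to H^0(M\otimes L)$ is surjective.

\begin{lem}\label{lem:K}
The sheaf $\cK(4\Theta)$ is GV.
\end{lem}

\begin{proof}
Ample line bundles on $A$ have no higher cohomology. So the surjectivity above gives $H^1(\cK(4\Theta))=0$, and
$V^1(\cK(4\Theta))$ is a proper closed subset of $\hA$. For $i\ge2$ and $\alpha\in\hA$ we have
\[
H^i(\cK(4\Theta)\otimes\alpha)\cong H^{i-1}(X,M\otimes L\otimes\alpha).
\]
A section of the globally generated bundle $\cO_A(8\Theta)\otimes\alpha$ which is non-zero on $X$ embeds
$M\otimes L^{-1}$ in $M\otimes L\otimes\alpha$, with cokernel of finite length. By \eqref{eq:M}, these groups vanish.
\end{proof}

Since $M$ is invertible on $X$, the inclusion $\cK\subset\cO_A^{\oplus r}$ is given locally, in a suitable basis, by
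$\cO_A^{\oplus r-1}\oplus\cI_X$. Therefore $\cK$ is locally free outside $X$, and taking determinants in
\eqref{eq:pres} yields an exact sequence
\begin{equation}\label{eq:det}
0\to\cG\to{\textstyle\bigwedge^r}\cK\to\cI_X\to0
\end{equation}
with $\cG$ supported on $X$.

By Lemmas \ref{lem:K} and \ref{lem:tensor}, the sheaf $\cK^{\otimes r}((4r+1)\Theta)$ is IT(0). In characteristic zero
$\bigwedge^r\cK$ is a direct summand of $\cK^{\otimes r}$, so $(\bigwedge^r\cK)((4r+1)\Theta)$ is IT(0) as well. The
twists of $\cG$ have no cohomology in degrees $\ge2$. Hence \eqref{eq:det} shows that $\cI_X((4r+1)\Theta)$ is IT(0),
that is,
\[
\reg(X)\le4r+2=4\left\lceil\frac{8d}{2e+1}\right\rceil+6.
\]
If $(A,\Theta)$ is a simple ppav and $X$ has $m$ times the minimal class, then $e=g$ and $d=mg$. So
$8d/(2e+1)<4m$, and $\reg(X)\le16m+6$. \qed

\begin{rem}
In the last situation, continuous global generation shows that $X$ is the scheme-theoretic intersection of divisors
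algebraically equivalent to $(16m+5)\Theta$.
\end{rem}

\section{Multisecant curves and the proof of Theorem \ref{ThmB}}

Both examples come from an automorphism $\sigma$ of small order of a curve. The endomorphism $1-\sigma$ of the Jacobian
identifies all the fixed points of $\sigma$, whose number grows with the genus, while it changes the class of the curve by
a bounded factor. A second factor of the abelian variety then spreads these points along a curve of small degree.

\subsection{Cyclic triple covers of elliptic curves}
Let $g\ge8$ and let $E$ be an elliptic curve. Let $\pi:C\to E$ be a cyclic triple cover branched at $g-1$ points. It
exists because $0\in\mathbb Z/3$ is a sum of $g-1$ non-zero elements. By Hurwitz's formula $C$ has genus $g$. Let $\sigma$
generate the Galois group, and embed $C$ in its Jacobian $(J,\Theta_J)$ using a ramification point as base point.

The image $P$ of $1-\sigma:J\to J$ has dimension $g-1$. Choose an isogeny $\rho:P\to B$ onto a ppav such that
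$\rho^*[\Theta_B]=[\Theta_J]_{|P}$. Let $A=E\times B$, with the product principal polarization $\Theta$, and put
\[
q=(\Nm_\pi,\ \rho\circ(1-\sigma)):J\to A,\qquad X=q(C).
\]

\begin{lem}\label{lem:triple}
The map $q$ embeds $C$, and the class of $X$ is $3$ times the minimal class.
\end{lem}

\begin{proof}
Identify the N\'eron--Severi group of $J$ with the symmetric endomorphisms by means of $\Theta_J$. Then $q^*[\Theta]$
corresponds to
\[
\pi^*\Nm_\pi+(1-\sigma^{-1})(1-\sigma)=(1+\sigma+\sigma^2)+(2-\sigma-\sigma^2)=3.
\]
So $q^*[\Theta]=3[\Theta_J]$. By \S\ref{sec:isog}, $q$ is \'etale with kernel in $J[3]$.

If two distinct points $x,x'\in C$ had the same image, then $3x\sim3x'$, and $C$ would have a map of degree $3$ to
$\PP^1$. This map does not factor through $\pi$, and $\pi$ has prime degree. The Castelnuovo--Severi inequality would then
give $g\le3\cdot1+(3-1)(3-1)=7$, a contradiction. Hence $q$ embeds $C$, and the class of $X$ is given by \eqref{eq:push}.
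\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB} a)]
The $g-1$ ramification points of $\pi$ are killed by $1-\sigma$. By Lemma \ref{lem:triple} they give $g-1$ distinct
points of $X$ on the curve $Z=E\times\{0\}$. Since $\Theta\cdot Z=1$, Lemma \ref{lem:secant} gives $\reg(X)\ge g$.
\end{proof}

\subsection{Indecomposable examples}
Let $e\ge1$ and $h=g-e\ge e+3$. Choose double covers $u:C\to\PP^1$ and $x:D\to\PP^1$, of genus $e$ and $h$ respectively,
such that $JC$ and $JD$ are simple. Hyperelliptic curves with simple Jacobian exist in every genus (see e.g.\
\cite{Zarhin}). Let $v:D\to\PP^1$ be the composition of $x$ with a rational function of degree $4$ which separates the
$2h+2$ branch points of $x$. After composing $u$ with an automorphism of $\PP^1$, we can assume that the branch loci of
$u$ and $v$ are disjoint. Then
\[
Y=C\times_{\PP^1}D\subset C\times D
\]
is a smooth curve. It is irreducible, being a ramified double cover of $D$, and it has degree $8$ over $C$.

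Let $J=JC\times JD$, with the product polarization $\Theta_J$. Choose an embedding $\iota:JC[2]\to JD[2]$ which preserves
the Weil pairings, and a maximal isotropic subgroup $K'$ of the orthogonal complement of its image. Then
\[
K=\{(\xi,\iota(\xi)+\eta)\mid\xi\in JC[2],\ \eta\in K'\}
\]
is isotropic of order $2^g$ in $J[2]$, and it meets $JC\times\{0\}$ trivially. Let $q:J\to A=J/K$ be the quotient, and let
$\Theta$ be a principal polarization with $q^*[\Theta]=2[\Theta_J]$.

Since $JC$ and $JD$ are simple of different dimensions, their images are the only proper non-zero abelian subvarieties of
$A$. Hence $e(A)=e$. The first one is isomorphic to $JC$, and $\Theta$ restricts to twice a principal polarization on it.
So $(A,\Theta)$ is indecomposable.

Fix $c_0\in C$ and a Weierstrass point $y_0\in D$, and put
\[
f:Y\to J,\quad f(c,y)=(c-c_0,\ 2y-2y_0),\qquad X=q(f(Y)).
\]

\begin{lem}\label{lem:sixteen}
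The map $q\circ f$ is an embedding, and the class of $X$ is $16$ times the minimal class.
\end{lem}

\begin{proof}
The map is unramified, since it is the composition of an embedding of $Y$ in $J$ with an isogeny. Suppose that $(c,y)$
and $(c',y')$ have the same image. Then $(c-c',2y-2y')\in K\subset J[2]$, so $4y\sim4y'$. If $y\ne y'$, then $|4y|$ has
positive dimension, and it is special because $h\ge4$. So its moving part is composed with the hyperelliptic pencil, and
$y,y'$ are Weierstrass points. In any case $2y\sim2y'$. Thus $(c-c',0)\in K$, which forces $c=c'$. Now $v(y)=v(y')$, and
$v$ separates the Weierstrass points, so $y=y'$.

The class $f_*[Y]$ is determined by the alternating form $(\xi,\eta)\mapsto\int_Yf^*\xi\wedge f^*\eta$ on
$H^1(J,\mathbb Q)=H^1(C,\mathbb Q)\oplus H^1(D,\mathbb Q)$. For the minimal class, this form is the orthogonal sum of the
two intersection forms. For $Y$, we get $8$ times the intersection form on the first summand, and $2\cdot2^2=8$ times the
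intersection form on the second. The summands are orthogonal, because the correspondence $Y$ acts on
$H^1(C,\mathbb Q)$ as $v^*u_*$, which factors through $H^1(\PP^1,\mathbb Q)=0$. So $f_*[Y]$ is $8$ times the minimal
class, and we conclude by \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB} b)]
The curve $Z=q((C-c_0)\times\{0\})$ has degree $2e$, so it is different from $X$. The Weierstrass points of $D$ are
ramification points of $v$, so $Y$ has two distinct points over each of them. By Lemma \ref{lem:sixteen} these give $4h+4$
distinct points of $X\cap Z$. Lemma \ref{lem:secant} yields
\[
\reg(X)>\frac{4h+4}{2e}>\frac ge.\qedhere
\]
\end{proof}

\begin{rem}
In \cite{PPreg1}, $\Theta$-regularity is defined with M-regularity in place of the stronger condition IT(0). M-regular
sheaves are also continuously globally generated \cite[Prop. 2.13]{PPreg1}. Hence Theorems \ref{ThmA} and \ref{ThmB} hold
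for either definition.
\end{rem}

\section{Subvarieties of higher dimension}

We finish by proving Theorem \ref{ThmC}, which shows that the restriction to curves in Theorem \ref{ThmA} cannot simply be
dropped. We use the following result of McCullough and Peeva \cite[Thm. 1.6 and Counterexamples 1.8]{MP}: \emph{for every
$r\ge1$ there is a homogeneous prime ideal, in a standard graded polynomial ring in at most $70r$ variables, which has
multiplicity at most $4^{22r}$ and a minimal generator of degree greater than $2^{2^{r-1}}$.}

Let $(A,\Theta)$ be a ppav of dimension $g>70$ and put $r=\lfloor(g-1)/70\rfloor$. After adding variables, the ideal above
defines an integral subvariety $Y\subset\PP^g$ of positive dimension, of codimension $c>0$ and of degree at most $4^g$.

\begin{lem}\label{lem:pull}
There is a finite morphism $f:A\to\PP^g$, with $f^*\cO(1)=\cO_A(2\Theta)$, such that the scheme $X=f^{-1}(Y)$ is integral.
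\end{lem}

\begin{proof}
Since $|2\Theta|$ has no base points, $g+1$ general sections define a finite morphism $f_0:A\to\PP^g$. Let $\widetilde A$
and $\widetilde Y$ be the pull-backs to $A$ and $Y$ of the $\CC^\times$-bundle $\CC^{g+1}\setminus\{0\}\to\PP^g$. The
quotient $(\widetilde A\times\widetilde Y)/\CC^\times$ by the diagonal action is integral, of dimension
$g+\dim Y+1>g+1$, and it maps to $\PP^{2g+1}$ with finite fibres. By Bertini's theorem \cite[Thm. 6.10]{Jou}, the inverse
image of a general linear subspace of codimension $g+1$ is integral. Such a subspace is the graph of a general
$\gamma\in GL_{g+1}(\CC)$, and its inverse image is isomorphic to $(\gamma f_0)^{-1}(Y)$. Take $f=\gamma f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $f$ and $X$ be as in Lemma \ref{lem:pull}. The morphism $f$ is flat, so $\cI_X=f^*\cI_Y$ and
$[X]=2^c(\deg Y)[\Theta]^c$. Thus $X$ has $m$ times the minimal class, with
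\[
m=2^c\,c!\,\deg Y\le8^g\,g!.
\]
The sheaf $\cO_{\PP^g}$ is a direct summand of $f_*\cO_A$, so $\cI_Y(j)$ is a direct summand of $f_*(\cI_X(2j\Theta))$.
Hence $H^i(\cI_Y(j))=0$ for $i>0$ and $j\ge\reg(X)$. Therefore $\cI_Y$ is $(\reg(X)+g)$-regular in the sense of
Castelnuovo and Mumford, and the ideal of $Y$ is generated in degrees at most $\reg(X)+g$. We obtain
\[
\reg(X)>2^{2^{r-1}}-g.
\]
The right-hand side is doubly exponential in $g$, so it exceeds $(8^gg!+2)^N$ when $g$ is large.
\end{proof}

\end{document}
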